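\documentclass{amsart}
\usepackage{amssymb,amsmath}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\dTC}{dTC}
\newcommand{\B}{\mathcal B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[On distributional complexity of groups with unique roots]
{On distributional topological complexity of groups with unique roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 55M30, Secondary 57M10, 20F67}

\begin{abstract}
We give a short proof of Dranishnikov's equality $\dTC(\pi)=\TC(\pi)$ for
Frobenius injective groups, a class which contains the torsion free hyperbolic
and the torsion free nilpotent groups. The proof starts from the definitions and
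uses only covering spaces.

We also show that the Klein bottle has $\dTC=3$. Since its topological
complexity is $4$, the equality does not extend to all torsion free groups.
\end{abstract}

\maketitle

\section{Introduction}

A robot moving in a configuration space $X$ needs a navigation algorithm, that
is, a rule which selects a path from $x$ to $y$ for each pair
$(x,y)\in X\times X$. Unless $X$ is contractible, no such rule is continuous.
Farber's topological complexity $\TC(X)$ is the least $n$ for which $n+1$
continuous rules with open domains suffice~\cite{F}. It depends only on the
homotopy type of $X$, and so it gives an invariant $\TC(\pi)=\TC(B\pi)$ of
discrete groups.

Dranishnikov and Jauhari~\cite{DJ} and, independently, Knudsen and
Weinberger~\cite{KW} allowed the robot to pick its path at random. The
distributional topological complexity $\dTC(X)$ is the least $n$ for which it can
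pick among at most $n+1$ paths, with a probability distribution that is
continuous in $(x,y)$. One always has $\dTC\le\TC$, and the gap may be infinite:
$\dTC(\Z_2)=1$ and $\TC(\Z_2)=\infty$. On the other hand, for torsion free groups
the distributional version of the Lusternik--Schnirelmann category agrees with
the classical one~\cite{KW}.

A group is called \emph{Frobenius injective} if $x^k=y^k$ with $k\ge1$ implies
$x=y$. Our main purpose is to give a simple proof of the following theorem of
Dranishnikov~\cite[Theorem~A]{Dr}.

\medskip
{\bf Theorem A.} (Theorem~\ref{main}) {\em If a group $\pi$ is Frobenius
injective, then}
$$\dTC(\pi)=\TC(\pi).$$

The original proof goes through equivariant homotopy theory. It uses L\"uck's
criterion~\cite{Lu} to identify the simplex spanned by $\pi$ with the classifying
space of the family of subgroups of $\pi\times\pi$ generated by the diagonal. It
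then applies the description of $\TC(\pi)$ by skeleta of that space, due to
Farber, Grant, Lupton and Oprea~\cite{FGLO1} and stated for finite $B\pi$.
Recently Jauhari and Knudsen~\cite{JK} removed the finiteness assumption and
treated the sequential complexities. They introduce a second family of subgroups,
construct its classifying space, and compare the two families.

We use no families of subgroups, no equivariant topology and no finiteness
assumption. Given a random navigation algorithm, we list the homotopy classes of
paths from $x$ to $y$ by decreasing probability. For some $k\le n+1$ the $k$-th
probability is strictly greater than the next one. Over the open set where this
happens, the $k$ most probable classes form a finite covering. Uniqueness of roots
makes this covering trivial, so one class can be selected continuously. This gives
$n+1$ ordinary navigation rules.

Several ingredients have appeared before. The covering associated with the
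diagonal subgroup is a standard tool for $\TC$; see~\cite{FGLO2}. The observation
that uniqueness of roots turns finite orbits into fixed points is the algebraic
step of~\cite{Dr}. Decompositions of $X\times X$ by the number of atoms of a
measure were used for cohomological estimates in~\cite{DJ,DG}. Our open sets are
a fiberwise form of the classical cover of a simplicial complex by the open stars
of barycenters, grouped by dimension; the barycentric subdivision also appears
in~\cite{JK}.

\medskip
In the last section, which is not needed for Theorem~A, we show that its
hypothesis cannot be weakened to the absence of torsion. Cohen and
Vandembroucq~\cite{CV} proved that the Klein bottle $K$ has $\TC(K)=4$. The value
of $\dTC(K)$ was left open in~\cite{Dr}, and the group $\pi_1(K)$ was set aside
for future work in~\cite{JK}.

\medskip
{\bf Theorem B.} (Propositions~\ref{upper} and~\ref{lower}) {\em For the Klein
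bottle,}
$$\dTC(K)=3.$$

Thus $\dTC$ and $\TC$ can differ on a torsion free group. This answers a question
raised in the introductions of~\cite{Dr} and~\cite{JK}.

\section{Preliminaries}

\subsection{$\TC$ for spaces and groups}
Let $X$ be a connected CW complex, $P(X)$ its space of paths, and
$$p:P(X)\to X\times X,\qquad p(\gamma)=(\gamma(0),\gamma(1)).$$
By definition, $\TC(X)\le n$ if $X\times X$ is a union of $n+1$ open sets over
each of which $p$ has a section. For a group $\pi$ we put $\TC(\pi)=\TC(X)$, where
$X$ is any CW complex of type $K(\pi,1)$.

\subsection{Finitely supported measures}
For a space $Z$, let $\B_n(Z)$ be the set of probability measures
$\sum_{i=1}^nt_i\delta_{z_i}$ with $z_i\in Z$. Two topologies on it are in use.
One is the quotient topology from $Z^n\times\Delta^{n-1}$, as in~\cite{KW,Dr}. The
other, for metric $Z$, comes from the L\'evy--Prokhorov metric, as in~\cite{DJ}.
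We need only two properties.
\begin{itemize}
\item[(P1)] For $k\le n$, the map $Z^k\times\Delta^{k-1}\to\B_n(Z)$,
$(z,t)\mapsto\sum t_i\delta_{z_i}$, is continuous.
\item[(P2)] For continuous $f:Z\to[0,1]$, the function $\mu\mapsto\int f\,d\mu$ is
continuous on $\B_n(Z)$.
\end{itemize}
Both are immediate for the quotient topology. For the L\'evy--Prokhorov metric
(P1) is immediate, and (P2) says that convergence in this metric implies weak
convergence~\cite[Section~6]{Bi}. So our proofs apply to either definition.

\subsection{$\dTC$ for spaces and groups}
By definition, $\dTC(X)\le n$ if there is a continuous map
$$s:X\times X\to\B_{n+1}(P(X))$$
such that $s(b)$ is supported in $p^{-1}(b)$ for all $b\in X\times X$. This is a
homotopy invariant~\cite{DJ,KW}, and $\dTC(\pi)$ means $\dTC(K(\pi,1))$. We recall
the easy inequality together with its proof.

\begin{prop}[\cite{DJ,KW}]\label{easy}
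$\dTC(X)\le\TC(X)$.
\end{prop}
\begin{proof}
Let $s_0,\dots,s_n$ be sections of $p$ over open sets $U_0,\dots,U_n$ which cover
$X\times X$. Take a partition of unity $\{\lambda_i\}$ with closed supports in the
$U_i$, and put $s(b)=\sum\lambda_i(b)\delta_{s_i(b)}$. Near any point, each index
$i$ either has $\lambda_i\equiv0$ or has $s_i$ defined. Hence $s$ is continuous
by~(P1).
\end{proof}

\subsection{Conventions}
As in~\cite{KW}, products and mapping spaces are taken in the compactly generated
category. Thus $X\times X$ and its covering spaces are CW complexes. In
particular, they are paracompact, normal and locally path connected. Both
invariants are allowed to take the value $\infty$.

\section{$\dTC$ of Frobenius injective groups}

\subsection{Frobenius injective groups}
A subgroup $H\subset G$ is called \emph{isolated} if $g^k\in H$ with $k\ge1$
implies $g\in H$. Let $\delta\pi\subset\pi\times\pi$ be the diagonal subgroup.
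Since $(x,y)^k\in\delta\pi$ means $x^k=y^k$, we have:

\medskip
\centerline{\em $\pi$ is Frobenius injective if and only if $\delta\pi$ is
isolated in $\pi\times\pi$.}
\medskip

Frobenius injective groups are classically known as groups with unique roots, or
$R$-groups~\cite{Ba}. The following examples are well known.

\begin{prop}\label{examples}
A torsion free group $\pi$ which is nilpotent or hyperbolic is Frobenius
injective.
\end{prop}
\begin{proof}
Let $x^k=y^k$. It is enough to show that $x$ and $y$ commute, for then
$(xy^{-1})^k=1$.

In the nilpotent case we use induction on the class, the abelian case being
clear. The subgroup generated by $x$ and $[\pi,\pi]$ has smaller class. It
contains $x$ and $yxy^{-1}$, and these have equal $k$-th powers. Hence
$x=yxy^{-1}$.

In the hyperbolic case we may assume $x^k\ne1$. The centralizer of $x^k$ is
virtually cyclic~\cite[III.$\Gamma$.3.10]{BH} and torsion free, hence cyclic. It
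contains $x$ and $y$.
\end{proof}

\subsection{Weighted coverings}

\begin{defin}
An \emph{$n$-weight} on a covering $q:E\to B$ is a continuous function
$w:E\to[0,1]$ which on every fiber is nonzero at no more than $n$ points and has
sum~$1$.
\end{defin}

\begin{thm}\label{key}
Let $q:E\to B$ be a covering of connected CW complexes such that $q_*\pi_1(E)$ is
isolated in $\pi_1(B)$. If $q$ carries an $n$-weight, then $B$ is a union of $n$
open sets over each of which $q$ has a section.
\end{thm}
\begin{proof}
Let $t_1(b)\ge t_2(b)\ge\cdots$ be the nonzero values of the weight $w$ on
$q^{-1}(b)$, listed with multiplicity and followed by zeros. Put
$$U_k=\{b\in B\mid t_k(b)>t_{k+1}(b)\},\qquad k=1,\dots,n.$$
These sets cover $B$, because $t_1>0=t_{n+1}$. For $b\in U_k$ the set
$S_k(b)\subset q^{-1}(b)$ of the $k$ heaviest points is well defined.

\smallskip
{\em The set $U_k$ is open, and the sets $S_k(b)$ form a $k$-sheeted subcovering
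of $q$ over it.} Fix $b\in U_k$ and a number $\tau$ with
$t_k(b)>\tau>t_{k+1}(b)$. Over an evenly covered neighborhood of $b$, let
$\sigma_1,\dots,\sigma_m$ be the local sections through the points of $q^{-1}(b)$
of positive weight, listed by decreasing weight. On a smaller neighborhood $V$ we
have
$$w\sigma_i>\tau\ \ (i\le k),\qquad w\sigma_i<\tau\ \ (k<i\le m),\qquad
\sum_{i=1}^m w\sigma_i>1-\tau.$$
The last inequality gives $w<\tau$ on all the remaining sheets over $V$. Hence
$V\subset U_k$ and $S_k=\{\sigma_1,\dots,\sigma_k\}$ on $V$, as claimed.

\smallskip
{\em The covering $q$ has a section over $U_k$.} The components of $U_k$ are open
and path connected, so it suffices to consider one component $C$. Choose $b\in C$
and $e\in S_k(b)$. The monodromy of any loop $\alpha$ in $C$ based at $b$ permutes
the $k$ points of $S_k(b)$. Therefore $[\alpha]^{k!}\in q_*\pi_1(E,e)$. This
subgroup of $\pi_1(B,b)$ is isolated, a property which does not depend on the base
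point, so it contains $[\alpha]$. By the lifting criterion for coverings, the
inclusion $C\to B$ lifts to $E$.
\end{proof}

\subsection{The diagonal covering}
Let $X$ be a CW complex of type $K(\pi,1)$, and let $q:D\to X\times X$ be the
connected covering with $q_*\pi_1(D)=\delta\pi$. The points of $q^{-1}(x,y)$ may be
thought of as the homotopy classes of paths from $x$ to $y$.

\begin{prop}\label{diagonal}
For every group $\pi$:

{\rm(a)} there are maps $c:P(X)\to D$ and $c':D\to P(X)$ with $qc=p$ and $pc'=q$;

{\rm(b)} if $\dTC(X)\le n$, then $q$ carries an $(n+1)$-weight.
\end{prop}
\begin{proof}
(a) The diagonal map $X\to X\times X$ lifts to $D$, and hence so does the map
$\gamma\mapsto(\gamma(0),\gamma(0))$. The homotopy
$\gamma\mapsto(\gamma(0),\gamma(t))$ joins the latter to $p$. Lifting it gives $c$.

The two coordinates $D\to X$ of $q$ induce the same homomorphism of fundamental
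groups. Since $X$ is aspherical, they are
homotopic~\cite[Proposition~1B.9]{Ha}. A homotopy between them is a map
$c':D\to P(X)$ with $pc'=q$.

(b) Let $s$ be as in the definition of $\dTC$, and let $w(e)$ be the measure of
$c^{-1}(e)$ with respect to $s(q(e))$. On each fiber $w$ has at most $n+1$ nonzero
values, and their sum is~$1$. To check continuity at $e_0$, take an open set
$W\ni e_0$ on which $q$ is injective. Take a continuous $f:D\to[0,1]$ which
vanishes outside $W$ and equals $1$ near $e_0$. For $e$ near $e_0$ the restriction
of $f$ to the fiber through $e$ is the indicator function of $e$. Hence
$$w(e)=\int (f\circ c)\,d\mu,\qquad\text{where }\mu=s(q(e)),$$
and this is continuous in $e$ by~(P2).
\end{proof}

\begin{thm}\label{main}
If a group $\pi$ is Frobenius injective, then $\dTC(\pi)=\TC(\pi)$.
\end{thm}
\begin{proof}
Suppose that $\dTC(X)\le n$. Then $q$ carries an $(n+1)$-weight by
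Proposition~\ref{diagonal}. Since $\delta\pi$ is isolated, Theorem~\ref{key} covers
$X\times X$ by $n+1$ open sets with sections of $q$. Composing these sections with
$c'$ gives sections of $p$, so $\TC(X)\le n$. The opposite inequality is
Proposition~\ref{easy}.
\end{proof}

Together with Proposition~\ref{examples} this gives the following.

\begin{cor}[\cite{Dr}]
The equality $\dTC(\pi)=\TC(\pi)$ holds for all torsion free nilpotent groups and
all torsion free hyperbolic groups.
\end{cor}

\begin{remark}
The same proof gives $\dTC_r(\pi)=\TC_r(\pi)$ for the sequential complexities,
$r\ge2$, of a Frobenius injective group (compare~\cite{JK}). Indeed, the diagonal
is isolated in $\pi^r$, and $c'$ is obtained by concatenating homotopies between
consecutive coordinates of the corresponding covering $D\to X^r$.
\end{remark}

\section{Upper and lower bounds for $\dTC$ of the Klein bottle}

Let $\rho:\R^2\to K=\R^2/\pi$ be the universal covering of the Klein bottle, where
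$\pi$ consists of the transformations
$$g_{m,n}(u,v)=(u+m,\,(-1)^mv+n),\qquad m,n\in\Z.$$
The group $\pi$ is torsion free. It is not Frobenius injective, since
$g_{1,0}^2=g_{1,1}^2$.

\subsection{The upper bound}
On a circle the robot can choose at random between the two arcs from $x$ to $y$,
as in the algorithms for $\R P^n$ in~\cite{DJ,KW}. This rule is invariant under
reflections. So we can use it both in the base and in the fiber of the circle
bundle $K\to S^1$. For related multiplicative estimates see~\cite{DG}.

\begin{prop}\label{upper}
$\dTC(K)\le3$.
\end{prop}
\begin{proof}
Let $h(t)=\max\{0,1-|t|\}$. For $z=(u,v)$ and $z'=(u',v')$ put
$\phi(z,z')=h(u-u')\,h(v-v')$, and let $[z,z']$ be the linear path from $z$ to
$z'$. Define
$$s(z,z')=\sum_{g\in\pi}\phi(z,gz')\,\delta_{\rho\circ[z,gz']}.$$
The coefficient of $g=g_{m,n}$ is
$$h(u-u'-m)\,h(v-(-1)^mv'-n).$$
For every $t$ we have $\sum_{j\in\Z}h(t-j)=1$, with at most two nonzero terms. Thus
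$s(z,z')$ is a probability measure on at most four paths from $\rho(z)$ to
$\rho(z')$.

If each of $u-u'$, $v-v'$, $v+v'$ is confined to an interval $[j,j+1]$ with
$j\in\Z$, then four fixed elements $g$ account for all nonzero terms. By~(P1), $s$
is continuous on each of the closed sets so defined. These sets form a locally
finite cover of $\R^2\times\R^2$, so $s$ is continuous.

Since $h$ is even, $\phi(gz,gz')=\phi(z,z')$ for all $g\in\pi$. Also
$\rho\circ[gz,gz']=\rho\circ[z,z']$. Hence $s$ is $(\pi\times\pi)$-invariant and
descends to a map $K\times K\to\B_4(P(K))$.
\end{proof}

\subsection{The lower bound}
Although $\delta\pi$ is not isolated in $\pi\times\pi$, Theorem~\ref{key} applies
after a restriction.

\begin{prop}\label{lower}
$\dTC(K)\ge3$.
\end{prop}
\begin{proof}
Let $j:S^1\to K$ be a fiber of $K\to S^1$; it represents $a=g_{0,1}$. Let
$q':E\to S^1\times K$ be the pull-back of the diagonal covering along $j\times1$.
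The group $1\times\pi$ acts transitively on $(\pi\times\pi)/\delta\pi$, so $E$ is
connected. It corresponds to the subgroup
$$H=\{(a^i,a^i)\mid i\in\Z\}\subset\langle a\rangle\times\pi.$$
This subgroup is isolated. Indeed, $g_{m,n}^k=a^{ik}$ with $k\ge1$ forces $m=0$,
and then $n=i$.

Suppose that $\dTC(K)\le2$. The $3$-weight given by Proposition~\ref{diagonal}
pulls back to $q'$. By Theorem~\ref{key}, $S^1\times K$ is covered by three open
sets with sections of $q'$. By means of $c'$, the maps $j\circ\mathrm{pr}_1$ and
$\mathrm{pr}_2$ from $S^1\times K$ to $K$ are homotopic on each of these sets.

Let $y\in H^1(K;\Z_2)$ be the class $g_{m,n}\mapsto n\bmod2$, so that $j^*y\ne0$.
By Wu's formula $y^2=w_1(K)y$. This is nonzero because $w_1(K)$ is Poincar\'e dual
to the fiber $j$. The class
$$\zeta=j^*y\otimes1+1\otimes y\in H^1(S^1\times K;\Z_2)$$
vanishes on each of the three open sets, and therefore $\zeta^3=0$. But
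$\zeta^3=j^*y\otimes y^2\ne0$, a contradiction.
\end{proof}

\end{document}
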